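\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\wh{\widehat{\phantom{p}}}
\def\d{\delta_p}
\def\dd{\delta_q}
\def\D{\{\d,\dd\}}
\def\<{\langle}
\def\>{\rangle}
\def\ra{\rightarrow}
\def\bq{{\bf q}}
\def\bZ{{\mathbb Z}}
\def\bG{{\mathbb G}}
\def\bM{{\mathbb M}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cV{{\mathcal V}}
\def\fm{{\mathfrak m}}
\def\Tate{{\rm Tate}}
\def\SL{{\rm SL}}

\begin{document}

\title[Arithmetic PDEs of arbitrary order on modular curves]
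{Arithmetic partial differential equations of arbitrary order and weight on modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buium and Simanca classified the linear arithmetic partial differential equations of order one on modular curves. We determine all isogeny covariant partial differential modular forms, of every order, weight and level, with or without singularities along the supersingular locus. With singularities, the linear forms of order $r$ make up a free module of rank $r(r+3)/2$. Without singularities, the forms are the joint $\SL_2$-invariants of jets of the projective line, and in large order their ranks are Catalan numbers. This proves one conjecture of Buium and Simanca and disproves another: the ordinary locus does carry ``arithmetic wave equations.'' We solve these equations, and all arithmetic heat equations, with no restriction on the coefficients.
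\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main concepts and results}
In \cite{pde,pde2}, Buium and Simanca study equations in two independent ``variables.'' One derivative is a Fermat quotient $\d$, attached to a Frobenius lift $\phi$, and the other is a derivation $\dd$. On modular curves the equations are given by $\D$-modular forms that are covariant under isogenies of degree prime to $p$. Such a form has an order $r$ and a weight, which we always write as
\begin{equation}\label{weight}
w=-\sum_{i=0}^r d_i\phi^i,\qquad d_i\in\bZ,\qquad \sum_{i=0}^r d_i=2n .
\end{equation}
The integer $n$ is the covariance degree, and the forms with $n=1$ are called linear. Let $R=(\bZ_p^{ur})\wh$ and $K=R[1/p]$. The forms make up an $R$-module $I^r_{pq}(R,w)$. Allowing singularities along the supersingular locus gives a larger module $I^r_{pq,ord}(R,w)$.

The classification theorem of \cite{pde2} (Theorem 2.11 there) says that the space $I^1_{pq,ord}(R,-2)\otimes K$ has dimension $2$, with a basis $f^1_q$, $f^1_{p,-2}$. For the module $I^r_q(R,-2)$ of non-singular forms that involve $\dd$ alone, Buium and Simanca show that $I^2_q(R,-2)=I^1_q(R,-2)$, which they interpret as the absence of wave equations. They state two expectations \cite[Remarks 2.13 and 2.14]{pde2}:
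\begin{enumerate}
\item[(A)] $I^r_q(R,-2)=I^1_q(R,-2)$ for all $r\geq 2$;
\item[(B)] $I^2_{pq,ord}(R,-2)\otimes K$ has a basis consisting of four specified forms.
\end{enumerate}

In \S 2 we solve the classification problem for all $r$ and $w$. On the ordinary locus, $I^r_{pq,ord}(R,w)\otimes K$ is the space of homogeneous polynomials of degree $n$ in $r(r+3)/2$ explicit variables, and we also identify the lattice of integral forms (Theorem \ref{ord}). In particular the module in (B) has rank $5$, so (B) is false. The additional form is of second order in $\dd$, and it gives rise to wave equations.

Our main result concerns the forms without singularities (Theorem \ref{main}). Let $\cD_{d,l}$ be the space of differentially homogeneous polynomials in two variables, of degree $d$ and order at most $l$. Then
$$
I^r_{pq}(R,w)\otimes K\ \simeq\ \big(\cD_{d_0,r}\otimes\cD_{d_1,r-1}\otimes\cdots\otimes\cD_{d_r,0}\big)^{\SL_2}.
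$$
This leads to a formula for the rank in every order and weight (Theorem \ref{rank}). The rank is zero if some $d_i$ is negative. Otherwise it equals the Catalan number $\frac{1}{n+1}\binom{2n}{n}$ for all large $r$. Statement (A) follows from the case $w=-2$. These results persist on $\Gamma_1(N)$ and over all the base rings allowed in \cite{pde2} (Proposition \ref{level}).

The proof runs as follows. Every ordinary isogeny covariant form is a rational function of the unit root line in de Rham cohomology and of the classes obtained from a $1$-form by applying Frobenius and the Gauss--Manin connection. The unit root line is transcendental over the functions that extend across the supersingular locus. Hence a non-singular form cannot depend on that line, and this forces $\SL_2$-invariance.

In \S 3 we turn to solutions. Theorems 3.4 and 3.13 of \cite{pde2} treat heat equations of order two that are $p$-adically close to a convection equation with unit coefficient. We treat heat and wave equations of any order, with arbitrary coefficients. We give a necessary and sufficient ``quantization'' condition, and a product formula for the solutions (Theorem \ref{heat}). For a general linear equation we obtain a recurrence and bounds for the rank of the module of solutions (Theorem \ref{general}), but not a closed formula. We also answer the question in \cite[Remark 3.10]{pde2}: quantization occurs at the same values of the parameter for good and for bad reduction.

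Several parts of this picture have antecedents. The forms in $\d$ alone were studied in \cite{difmod,barcau,book}. From there we take the idea of building forms out of crystalline cohomology and the unit root space, and our operator $D_-$ plays the part of the $\delta$-Serre operators of \cite{barcau}. Schwarzian-type isogeny invariants in $\dd$ alone appear in \cite{geom}. Structure theorems on the ordinary locus are known in other settings, with no derivation $\dd$: for several primes \cite{BSa}, for several Frobenius lifts \cite{BM}, and for Siegel forms \cite{BV}. The part of Theorem \ref{ord} that involves $\d$ alone is, after inverting $p$, the genus one case of \cite[Theorem 5]{BV}. Problems (a) and (c) of \cite[\S 1.4]{BV} ask for generators, relations and ranks in any genus; Corollary \ref{ode} supplies them for non-singular forms of genus one, with $p$ inverted. The structure of the spaces $\cD_{d,l}$ is due to Reinhart \cite{Rei} and Etesse \cite{Et1,Et2}.

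\subsection{Review of terminology and notation}
We fix a prime $p\geq5$, set $k=R/pR$, and denote $p$-adic completion by $\wh$. Results of \cite{pde2} are numbered as in its arXiv version.

A {\it prolongation sequence} $S^*$ consists of Noetherian, $p$-adically complete $R$-algebras $S^0\ra S^1\ra\cdots$, with compatible $p$-derivations $\d$ and $R$-derivations $\dd$ from $S^m$ to $S^{m+1}$, such that $\d$ extends the $p$-derivation of $R$ and
$$\dd\d x=p\d\dd x+(\dd x)^p-x^{p-1}\dd x .$$
We put $\phi(x)=x^p+p\d x$. We call $S^*$ {\it flat} if no $S^m$ has $p$-torsion. In that case the relation above says that $\dd\phi=p\phi\dd$. The rings $R$, $R[[q]]$ and $R((q))\wh$, with $\phi(q)=q^p$ and $\dd=q\,d/dq$, give constant prolongation sequences. We write $z^{(i,j)}=\d^i\dd^jz$.

Every smooth affine $R$-scheme $X$ has a universal prolongation sequence $\cO^*(X)$ with $\cO^0(X)=\cO(X)\wh$. If $z$ is a system of \'etale coordinates on $X$, then
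\begin{equation}\label{jets}
\cO^r(X)=\cO(X)[z^{(i,j)}:1\leq i+j\leq r]\wh ,
\end{equation}
the $z^{(i,j)}$ being independent variables \cite{pde}.

Throughout, $r\geq1$, and $w$, $d_i$, $n$ are as in (\ref{weight}). For $u\in(S^0)^\times$ we set
$$\Psi_p(u)=\frac1p\log\frac{\phi(u)}{u^p},\qquad \Psi_q(u)=\frac{\dd u}{u},$$
and, for $1\leq i+j\leq r$,
\begin{equation}\label{tij}
t_{i0}(u)=\phi^{i-1}\Psi_p(u),\qquad t_{ij}(u)=\phi^i\dd^{j-1}\Psi_q(u)\quad(j\geq1).
\end{equation}
These are $r(r+3)/2$ homomorphisms from $(S^0)^\times$ to the additive group of $S^r$.

\section{Equations}

\subsection{Isogeny covariant forms}\label{defs}
A {\it $\D$-modular form} of order $r$ and weight $w$ assigns an element $f(E,\omega)\in S^r$ to each prolongation sequence $S^*$ and each elliptic curve $E/S^0$ with an invertible $1$-form $\omega$. The assignment must be compatible with isomorphisms and base change, and must satisfy
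\begin{equation}\label{wt}
f(E,\lambda\omega)=\prod_i\phi^i(\lambda)^{d_i}\cdot f(E,\omega),\qquad\lambda\in(S^0)^\times .
\end{equation}
It is {\it isogeny covariant} if
\begin{equation}\label{cov}
f(E_1,\pi^*\omega)=\deg(\pi)^n f(E_2,\omega)
\end{equation}
for all isogenies $\pi:E_1\ra E_2$ of degree prime to $p$. This defines $I^r_{pq}(R,w)$. Using only curves with ordinary reduction gives $I^r_{pq,ord}(R,w)$. Using $\d$ alone gives a submodule $I^r_p(R,w)$ of $I^r_{pq}(R,w)$. Using $\dd$ alone, on rings that need not be complete, gives a submodule $I^r_q(R,w)$ for $w\in2\bZ$. Forms on $\Gamma_1(N)$, $p\nmid N$, depend also on a level structure, and (\ref{cov}) is imposed for the isogenies that respect it.

Pairs $(E,\omega)$ are classified by $\bM={\rm Spec}\,R[a_4,a_6,\Delta^{-1}]$. Let $\bM_{ord}$ be the open set where $E_{p-1}$ is invertible, and put
$$M^r=\cO^r(\bM),\qquad M^r_{ord}=\cO^r(\bM_{ord}).$$
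These rings are domains, and $M^r\ra M^r_{ord}$ is injective modulo $p$. A form is determined by its value, in $M^r$ or $M^r_{ord}$, on the universal pair.

\begin{remark}\label{flat}
It is enough to test (\ref{wt}) over $\cO^*(\bM\times\bG_m)$. It is enough to test (\ref{cov}) over the sequences $\cO^*(X)$, where $X$ runs through the finite \'etale covers of $\bM$ that classify subgroups of order prime to $p$. The same holds for $\bM_{ord}$. All these sequences are flat by (\ref{jets}). Hence a functorial rule with values in $S^r[1/p]$, defined for flat $S^*$ and satisfying (\ref{wt}) and (\ref{cov}), is the same thing as an element of $I^r_{pq}(R,w)\otimes K$. It lies in $I^r_{pq}(R,w)$ exactly when its universal value lies in $M^r$. The ordinary case is identical.
\end{remark}

\subsection{Fourier expansions}
Consider the prolongation sequence
$$S^r_\infty=R((\bq))\wh\,[\bq^{(i,j)}:1\leq i+j\leq r]\wh .$$
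The {\it Fourier expansion} $f_\infty\in S^r_\infty$ of a form $f$ is its value on $\Tate(\bq)$, with the $1$-form $\omega_{can}$ induced by $dz/z$ on $\bG_m$ and the level structure given by $\mu_N$. (The $1$-form used in \cite{pde2} differs from ours by a unit of $R$. This multiplies all expansions of a given weight by the same unit.) We use the {\it expansion principle} \cite[Proposition 2.7]{pde2}: on ordinary forms of a fixed order and weight, of level $1$ or $N>4$, the map $f\mapsto f_\infty$ is injective and has torsion free cokernel.

Write $t_{ij}=t_{ij}(\bq)$. Define $s_{ij}\in S^r_\infty$ by the same formulae (\ref{tij}), with $\d$ in place of $\phi$. Thus $s_{i0}=\d^{i-1}\Psi_p(\bq)$ and $s_{ij}=\d^i\dd^{j-1}\Psi_q(\bq)$. We denote the two families by $t$ and $s$.

\begin{lemma}\label{lattice}
The family $t$ is algebraically independent over $K$, and $K[t]\cap S^r_\infty=R[s]$. The reductions of the $t_{ij}$ modulo $p$ are linearly independent over $k$.
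\end{lemma}

\begin{proof}
For $g\in S^m_\infty$, Taylor's formula gives
$$\d g\equiv g^\dagger+\sum_{i,j}\big(\partial g/\partial\bq^{(i,j)}\big)^p\,\bq^{(i+1,j)}\pmod p,$$
where $g^\dagger$ involves only the variables that occur in $g$. By induction on $i$, the element $s_{ij}$ involves only the $\bq^{(i',j')}$ with $i'\leq i$ and $j'\leq j$, and modulo $p$ it equals $\bq^{-p^i}\bq^{(i,j)}$ plus terms free of $\bq^{(i,j)}$. So $s$ is algebraically independent modulo $p$, and $K[s]\cap S^r_\infty=R[s]$. Since $\phi(x)=x^p+p\d x$, we have $K[s]=K[t]$. This proves the first two claims. The last one follows from $t_{i0}\equiv s_{10}^{p^{i-1}}$ and $t_{ij}\equiv s_{0j}^{p^i}$ ($j\geq1$) modulo $p$.
\end{proof}

The next statement extends \cite[Proposition 2.9]{pde2}; compare \cite[\S 7]{difmod}. We write $K[t]_n$ for the homogeneous polynomials of degree $n$ in $t$. This space is zero for $n<0$.

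\begin{proposition}\label{upper}
If $f$ is an ordinary isogeny covariant form of order $r$, weight $w$ and any level, then $f_\infty\in K[t]_n$.
\end{proposition}

\begin{proof}
Let $\sigma$ be the endomorphism of the prolongation sequence $S^*_\infty$ given by $\bq\mapsto\bq^2$. The identity of $\bG_m$ induces an isogeny $\Tate(\bq^2)\ra\Tate(\bq)$ of degree $2$ that respects $\omega_{can}$ and $\mu_N$. Hence $\sigma f_\infty=2^nf_\infty$. Also $\sigma t_{ij}=2t_{ij}$.

Let $\cE_0$ be the field $R((\bq))\wh\,[1/p]$. Let $\fm\subset S^r_\infty[1/p]$ be the ideal generated by the $\bq^{(i,j)}$ with $i+j\geq1$. It is the kernel of the map to $\cE_0$ obtained by giving $R((\bq))\wh$ the operators with $\d\bq=0$ and $\dd=0$. So $\sigma$ preserves $\fm$, and $\phi$ and $\dd$ map it into the corresponding ideal of order $r+1$. Modulo $\fm^2$ we have $\phi(\bq^{(i,j)})\equiv p\bq^{(i+1,j)}$ for $i+j\geq1$, and therefore
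$$t_{i0}\equiv p^{i-1}\bq^{-p^i}\bq^{(i,0)},\qquad t_{ij}\equiv p^i\bq^{-p^i}\bq^{(i,j)}\quad(j\geq1).$$
Thus the $\fm$-adic completion, which contains $S^r_\infty$, is $\cE_0[[t]]$, and $\sigma$ extends to it.

Write $f_\infty=\sum_\alpha g_\alpha(\bq)t^\alpha$. Then $2^{|\alpha|}g_\alpha(\bq^2)=2^ng_\alpha(\bq)$. Every exponent of $\bq$ that occurs in $g_\alpha$ is therefore divisible by all powers of $2$. So $g_\alpha\in K$, and $g_\alpha=0$ unless $|\alpha|=n$.
\end{proof}

\subsection{Differential invariants}
A polynomial $F\in K[x,y,x',y',\ldots,x^{(l)},y^{(l)}]$ is {\it differentially homogeneous} of degree $d$ if the substitution
\begin{equation}\label{subst}
x^{(j)}\mapsto(\lambda x)^{(j)},\qquad y^{(j)}\mapsto(\lambda y)^{(j)}
\end{equation}
multiplies it by $\lambda^d$. Here $\lambda,\lambda',\ldots$ are new variables, and the derivatives are expanded by the Leibniz rule. These polynomials form the space $\cD_{d,l}$, which is zero for $d<0$.

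We need $r+1$ sets of such variables. Put
$$\cP=K[x_i^{(j)},y_i^{(j)}:i+j\leq r],\qquad \cP_{ord}=\cP[x_0^{-1},\ldots,x_r^{-1}].$$
We say that $F\in\cP_{ord}$ has {\it weight} $w$ if, for each $i$, the substitution (\ref{subst}) in the $i$th set of variables multiplies $F$ by $\lambda^{d_i}$. The group ${\rm GL}_2$ acts on all pairs $(x_i^{(j)},y_i^{(j)})$ simultaneously, and this action commutes with the substitutions. Let
$$\cJ^r(w)=\Big(\bigotimes_{i=0}^r\cD_{d_i,r-i}\Big)^{\SL_2}\subset\cP$$
be the space of invariant polynomials of weight $w$.

Let $z_i=y_i/x_i$, let $z_i^{(j)}\in\cP_{ord}$ be its formal derivatives, and for $1\leq i+j\leq r$ set
$$T_{i0}=p^{i-1}(z_i-z_{i-1}),\qquad T_{ij}=p^iz_i^{(j)}\quad(j\geq1).$$
To a polynomial $G$ in $r(r+3)/2$ variables we attach
$$F_G=\prod_{i=0}^r(p^{-i}x_i)^{d_i}\cdot G(T)\in\cP_{ord}.$$
Let $\cJ^r_{ord}(w)$ be the space of all $F_G$ with $G$ homogeneous of degree $n$. The change of variables $(x,y)\mapsto(\alpha x,\beta x+\gamma y)$ multiplies each $T_{ij}$ by $\gamma/\alpha$. Hence
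\begin{equation}\label{det}
F\circ g=\det(g)^nF
\end{equation}
for $F\in\cJ^r_{ord}(w)$ and all triangular $g$ of this shape. For $F\in\cJ^r(w)$, the identity (\ref{det}) holds for all $g\in{\rm GL}_2$.

The Lie algebra of $\SL_2$ acts on $\cP_{ord}$ through the derivations
$$D_+=\sum x_i^{(j)}\frac{\partial}{\partial y_i^{(j)}},\qquad D_-=\sum y_i^{(j)}\frac{\partial}{\partial x_i^{(j)}},\qquad D_0=[D_+,D_-].$$

\begin{lemma}\label{sl2}
If $F\in\cJ^r_{ord}(w)$, then $D_-F=F_{G_1}$ for some polynomial $G_1$. Moreover,
$$\cJ^r(w)=\{F\in\cJ^r_{ord}(w):D_-F=0\}.$$
\end{lemma}

\begin{proof}
Taking $\lambda=1/x_i$ in (\ref{subst}), we see that the elements of weight $w$ in $\cP_{ord}$ are the products $F=\prod x_i^{d_i}\cdot Z$, with $Z$ a polynomial in the $z_i^{(j)}$. We have $D_+x_i=0$, $D_+z_i=1$, and $D_+z_i^{(j)}=0$ for $j\geq1$. So $D_+F=0$ exactly when $Z$ is a polynomial in the $T_{ij}$. We also have $D_0x_i=x_i$ and $D_0z_i^{(j)}=-2z_i^{(j)}$. So $D_0F=0$ exactly when $Z$ is homogeneous of degree $n$. Thus $\cJ^r_{ord}(w)$ consists of the elements of weight $w$ killed by $D_+$ and $D_0$. For such an $F$, the element $D_-F$ has weight $w$, and $D_+D_-F=D_-D_+F+D_0F=0$. This proves the first claim and the inclusion $\subset$ in the second.

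It remains to see that $D_-F=0$ implies $F\in\cP$. Suppose that $F=F_0/x_i^m$ with $m\geq1$, where $F_0$ has neither a zero nor a pole along $x_i=0$. Then $D_-F=0$ gives $x_iD_-F_0=my_iF_0$. The left side vanishes along $x_i=0$ and the right side does not, a contradiction.
\end{proof}

\subsection{The main examples}\label{crys}
We recall some standard facts on de Rham and crystalline cohomology \cite{BO}, \cite{KatzD}, \cite[Appendices 1 and 2]{Katz}. Let $S^*$ be flat and let $(E,\omega)$ be defined over $S^0$. The module $H=H^1_{dR}(E/S^0)$ is free of rank two and has a perfect alternating pairing $\<\ ,\ \>$. Put $H_m=H\otimes_{S^0}S^m$. The Gauss--Manin connection along $\dd$ and the crystalline Frobenius along $\phi$ give additive maps $\nabla,\Phi:H_m\ra H_{m+1}$ such that
$$\nabla(\lambda h)=(\dd\lambda)h+\lambda\nabla h,\qquad\Phi(\lambda h)=\phi(\lambda)\Phi h,\qquad\<\Phi h,\Phi h'\>=p\,\phi\<h,h'\>.$$
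If $E$ has ordinary reduction, then $H=S^0\omega\oplus U$, where $U$ is the unit root subcrystal. It is stable under the connection and under $\Phi$, and $\Phi$ carries a generator of $U$ to a generator. All this is compatible with base change. An isogeny $\pi$ of degree prime to $p$ induces an isomorphism $\pi^*$ that respects $\nabla$, $\Phi$ and $U$, and multiplies the pairing by $\deg\pi$.

Set $v_{ij}=\Phi^i\nabla^j\omega\in H_r$ for $i+j\leq r$. Given a basis $e_1,e_2$ of $H$, write $v_{ij}=\xi_{ij}e_1+\eta_{ij}e_2$. For $F\in\cJ^r(w)$ define
\begin{equation}\label{nat}
F^\natural(E,\omega)=\<e_1,e_2\>^n\,F(\xi,\eta)\in S^r[1/p],
\end{equation}
where $\xi_{ij},\eta_{ij}$ are substituted for $x_i^{(j)},y_i^{(j)}$. For $F\in\cJ^r_{ord}(w)$ and $E$ ordinary we use the same formula, with the requirement that $e_2\in U$. In such a basis $\Phi$ is triangular, and it acts on $H/U$ by $p$ times a unit. So $\xi_{i0}$ is $p^i$ times a unit, and (\ref{nat}) makes sense. In both cases (\ref{det}) shows that $F^\natural$ does not depend on the basis.

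\begin{proposition}\label{constr}
The rule $F\mapsto F^\natural$ defines $K$-linear maps
$$\cJ^r(w)\ra I^r_{pq}(R,w)\otimes K,\qquad\cJ^r_{ord}(w)\ra I^r_{pq,ord}(R,w)\otimes K.$$
\end{proposition}

\begin{proof}
Replacing $\omega$ by $\lambda\omega$ replaces $v_{ij}$ by $\sum_m\binom jm\phi^i(\dd^m\lambda)\,v_{i,j-m}$. This is the substitution (\ref{subst}) in the $i$th set of variables, with $\lambda^{(m)}$ specialized to $\phi^i(\dd^m\lambda)$. Hence (\ref{wt}) holds. For an isogeny $\pi:E_1\ra E_2$, use a basis $e_1,e_2$ for $E_2$ and the basis $\pi^*e_1,\pi^*e_2$ for $E_1$. The coordinates $\xi,\eta$ are the same for $(E_2,\omega)$ and $(E_1,\pi^*\omega)$, and the pairing is multiplied by $\deg\pi$. Hence (\ref{cov}) holds. Now apply Remark \ref{flat}.
\end{proof}

We evaluate these forms in the following situations, each of which comes with a unit $u\in(S^0)^\times$:
\begin{enumerate}
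\item[(i)] $E=\Tate(u)$, where either $S^*=S^*_\infty$ and $u=\bq$, or $S^*=R((q))\wh$ and $u\in qR[[q]]^\times$;
\item[(ii)] $E$ is a deformation of an ordinary curve over $k$ to a power series ring $S^0$ over $R$, the sequence $S^*$ is flat, and $u$ is the Serre--Tate parameter of $E$.
\end{enumerate}

\begin{lemma}\label{eval}
In cases {\rm (i)} and {\rm (ii)} there are an invertible $1$-form $\omega_0$ and a unit $\varepsilon\in S^0$ such that, for all $G$ homogeneous of degree $n$,
$$F_G^\natural(E,\omega_0)=\varepsilon^nG(t(u)).$$
In case {\rm (i)} we may take $\omega_0=\omega_{can}$ and $\varepsilon=1$.
\end{lemma}

\begin{proof}
Consider first the Tate curve over $R((u))\wh$, or the universal deformation over $R[[u-1]]$. Let $\theta=u\,d/du$, and let $\Phi_0$ be the Frobenius attached to the lift $u\mapsto u^p$. There are an invertible $1$-form $\omega_0$ and a generator $e_0$ of $U$ with
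\begin{equation}\label{can}
\nabla_\theta\omega_0=e_0,\qquad\nabla_\theta e_0=0,\qquad\Phi_0\omega_0=p\omega_0,\qquad\Phi_0e_0=e_0 .
\end{equation}
See \cite[Appendices 1 and 2]{Katz} in the first case, and \cite{Del}, \cite[\S 4]{KatzST} in the second. Put $\varepsilon=\<\omega_0,e_0\>$. For the Tate curve, $\omega_0=\omega_{can}$, and we fix the sign of the pairing so that $\varepsilon=1$.

Now pull back to $S^*$. The formula for a change of Frobenius lift gives, for $h=\omega_0$ or $e_0$,
$$\Phi h=\sum_{m\geq0}\frac{(p\Psi_p(u))^m}{m!}\,\Phi_0\nabla_\theta^mh .$$
Therefore
$$\nabla\omega_0=\Psi_q(u)e_0,\qquad\nabla e_0=0,\qquad\Phi\omega_0=p\omega_0+p\Psi_p(u)e_0,\qquad\Phi e_0=e_0 .$$
By induction,
$$v_{i0}=p^i\Big(\omega_0+\sum_{m=1}^ip^{1-m}t_{m0}(u)\,e_0\Big),\qquad v_{ij}=t_{ij}(u)\,e_0\quad(j\geq1).$$
So in the basis $\omega_0,e_0$ our variables specialize as follows:
\begin{equation}\label{spec}
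p^{-i}x_i\mapsto1,\qquad T_{ij}\mapsto t_{ij}(u).
\end{equation}
The Lemma follows.
\end{proof}

\subsection{The ordinary locus and wave equations}

\begin{theorem}\label{ord}
The map $\cJ^r_{ord}(w)\ra I^r_{pq,ord}(R,w)\otimes K$ is an isomorphism, and Fourier expansion gives an isomorphism
$$I^r_{pq,ord}(R,w)\simeq K[t]_n\cap R[s].$$
In particular, $I^r_{pq,ord}(R,-2)$ is free of rank $r(r+3)/2$. It has an $R$-basis $\{f_{ij}:1\leq i+j\leq r\}$ with $(f_{ij})_\infty=t_{ij}$.
\end{theorem}

\begin{proof}
By the expansion principle and Proposition \ref{upper}, Fourier expansion embeds $I^r_{pq,ord}(R,w)\otimes K$ into $K[t]_n$. By Lemma \ref{eval}, its composition with $F\mapsto F^\natural$ is $F_G\mapsto G(t)$, which is bijective by Lemma \ref{lattice}. So both maps are bijective. By the expansion principle and Remark \ref{flat}, a form is integral exactly when its expansion lies in $S^r_\infty$. Lemma \ref{lattice} now gives the remaining claims.
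\end{proof}

Let us compare this with \cite{pde2}. By \cite[Lemma 2.10]{pde2}, there are $c,\gamma\in\bZ_p^\times$ such that, up to one common unit factor,
\begin{equation}\label{dict}
\begin{array}{ll}
f^1_q=\gamma f_{01},&(f^\partial_p)^2(f^1_q)^\phi=\gamma f_{11},\vspace{1mm}\\
f^1_{p,-2}=f^\partial_pf^1_p=cf_{10},\qquad&(f^\partial_p)^{\phi+2}(f^1_p)^\phi=cf_{20}.
\end{array}
\end{equation}
These are the four forms in (B). They do not span $I^2_{pq,ord}(R,-2)\otimes K$, because $f_{02}$ is missing.

\begin{remark}
Let $P$ be the $p$-adic modular form of weight $2$ whose expansion is $E_2(\bq)$. Then
$$f_{02}=\dd f_{01}+\frac16\,\frac{\dd\Delta}{\Delta}\,f_{01}-\frac16\,Pf_{01}^2 .$$
Indeed, the right side has weight $-2$, and its expansion is $t_{02}$ because $\dd\Delta/\Delta$ has expansion $E_2(\bq)t_{01}$. So $f_{02}$ does not involve $\d$, and we call
$$f_{02}+\lambda_0f_{10}+\lambda_1f_{20}=0$$
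an {\it arithmetic wave equation}. This does not contradict \cite[Theorem 2.12]{pde2}. In the wave equations excluded there, singularities are allowed only in the part that involves $\d$.
\end{remark}

\subsection{Forms without singularities}

\begin{theorem}\label{main}
For every order $r$ and weight $w$, the map $F\mapsto F^\natural$ is an isomorphism
$$\Big(\bigotimes_{i=0}^r\cD_{d_i,r-i}\Big)^{\SL_2}\simeq I^r_{pq}(R,w)\otimes K .$$
The form $F^\natural$ lies in $I^r_{pq}(R,w)$ if, and only if, its Fourier expansion lies in $R[s]$.
\end{theorem}

We need a preliminary result. Let $H$ be the de Rham cohomology of the universal curve over $M^0$, and complete the universal $1$-form $\omega$ to a basis $\omega,\omega^*$ with $\<\omega,\omega^*\>=1$. Over $M^0_{ord}$, the line $U$ has a unique generator of the form
$$e=\omega^*+\rho\,\omega,\qquad\rho\in M^0_{ord}.$$
For the usual choice of $\omega^*$, the function $\rho$ is a constant multiple of $P$. The next statement is thus a relative of the theorem of Coleman, Gouv\^ea and Jochnowitz that $E_2$ is transcendental over the overconvergent forms \cite{CGJ}. Elements of $M^0$ may have essential singularities at the cusp, so we give a direct proof.

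\begin{proposition}\label{transc}
The element $\rho$ is transcendental over the fraction field of $M^r$.
\end{proposition}

\begin{proof}
By (\ref{jets}), we can expand a polynomial relation for $\rho$ over $M^r$ in the variables $a_4^{(i,j)},a_6^{(i,j)}$ with $i+j\geq1$. Comparing coefficients gives a non-trivial relation over $M^0$. So suppose that $\rho$ is algebraic over the fraction field $\cF$ of $M^0$.

{\it Step 1: $\rho\in\cF$.} Let $\Lambda$ be a variable, let $R'=(R[\Lambda]_{(p)})\wh$, and let $\cE$ be the field $R'((\bq))\wh\,[1/p]$. The pair $(\Tate(\bq),\Lambda^{-1}\omega_{can})$ defines a map $M^0_{ord}\ra R'((\bq))\wh$. It sends $a_4,a_6$ to constant unit multiples of $\Lambda^4E_4(\bq)$, $\Lambda^6E_6(\bq)$. These are algebraically independent over $k$ modulo $p$, because $j(\bq)$ is non-constant modulo $p$ and $\Lambda$ is transcendental over $k((\bq))$. So the map is injective, and we may choose algebraic closures $\overline\cF\subset\overline\cE$. The derivation $\theta=\bq\,d/d\bq$ extends uniquely to $\overline\cE$.

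We claim that $e$ spans the only $\nabla_\theta$-stable line in $H\otimes\overline\cE$. In the notation of (\ref{can}), any other line is spanned by some $\omega_0+ye_0$, and it is stable only if $\theta y=-1$. Averaging $y$ over its conjugates gives a solution of this equation in $\cE$. That is impossible, since every series in $\theta(\cE)$ has constant term zero.

The derivations $\partial_4=\partial/\partial a_4$ and $\partial_6=\partial/\partial a_6$ of $\cF$ extend uniquely to $\overline\cF$, and they commute with each $\tau\in{\rm Gal}(\overline\cF/\cF)$. The line spanned by $e$ in $H\otimes\overline\cF$ is stable under $\nabla_{\partial_4}$ and $\nabla_{\partial_6}$. Hence so is the line spanned by $\omega^*+\tau(\rho)\omega$. We have $\theta=\theta(a_4)\partial_4+\theta(a_6)\partial_6$ on $M^0$ by continuity, and therefore on $\overline\cF$. So $\omega^*+\tau(\rho)\omega$ spans a $\nabla_\theta$-stable line over $\overline\cE$. By the claim, $\tau(\rho)=\rho$. Thus $\rho\in\cF$.

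{\it Step 2: specialization to a supersingular curve.} Write $\rho=b/a$ with $a,b\in M^0$ and $a\neq0$. Put $h=a\omega^*+b\omega\in H$. Since $U$ is stable under $\Phi$, the element $\<h,\Phi h\>\in M^1$ vanishes in $M^1_{ord}$, and hence in $M^1$.

Choose a point $(A,B)\in\bM(R)$ with supersingular reduction. The Taylor expansion map $M^0\ra R[[a_4-A,a_6-B]]$ is injective, since it is injective modulo $p$. A non-zero power series over $R$ cannot vanish on all of $pR\times pR$. So, after moving $(A,B)$ within its residue class, we may assume that $a(A,B)\neq0$.

Now specialize along the morphism of prolongation sequences $M^*\ra R$ given by $(A,B)$. We obtain a non-zero vector $h$ in the first crystalline cohomology of a supersingular curve, with $\Phi h\in Kh$. The isocrystal $Kh$ has rank one, so its slope is an integer. But both slopes of a supersingular curve are $1/2$. This is a contradiction.
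\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Injectivity follows from Lemma \ref{sl2} and Theorem \ref{ord}. The integrality statement follows from Theorem \ref{ord} and Remark \ref{flat}, because $M^r[1/p]\cap M^r_{ord}=M^r$.

To prove surjectivity, let $f\in I^r_{pq}(R,w)\subset M^r$. By Theorem \ref{ord}, $f=F^\natural$ on the ordinary locus for some $F\in\cJ^r_{ord}(w)$. For the universal pair, write
$$v_{ij}=\xi_{ij}\,\omega+\eta_{ij}\,\omega^*=(\xi_{ij}-\rho\,\eta_{ij})\,\omega+\eta_{ij}\,e,\qquad\xi_{ij},\eta_{ij}\in M^r .$$
Consider the rational function $Q(Z)=F(\xi-Z\eta,\eta)$ of one variable $Z$, with coefficients in the fraction field of $M^r$. It is defined at $Z=\rho$, and $Q(\rho)=f\in M^r$. By Proposition \ref{transc}, $Q$ is constant. Therefore
$$(D_-F)(\xi-\rho\eta,\eta)=-Q'(\rho)=0\quad\text{in }M^r_{ord}[1/p].$$
By Lemma \ref{sl2}, $D_-F=F_{G_1}$ for some polynomial $G_1$. We specialize the last identity to $(\Tate(\bq),\omega_{can})$. The basis $\omega,e$ becomes $\omega_0,e_0$, so (\ref{spec}) gives $G_1(t)=0$. By Lemma \ref{lattice}, $G_1=0$. Hence $D_-F=0$, and $F\in\cJ^r(w)$ by Lemma \ref{sl2}. The non-singular forms $f$ and $F^\natural$ agree on the ordinary locus, so they are equal.
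\end{proof}

\subsection{Ranks}
The following description of $\cD_{d,l}$ is essentially known. Reinhart \cite{Rei} proved that the dimension is $2^d$ for large $l$, and the approach through the symmetric group is that of Etesse \cite{Et1,Et2}. We include the short derivation of the statement that we need.

\begin{lemma}\label{etesse}
Let $d,l\geq0$, let $V=Kx\oplus Ky$, and put $\mu_j=\lfloor(d+j)/(l+1)\rfloor$. As a representation of ${\rm GL}_2$,
$$\cD_{d,l}\simeq\bigotimes_{j=0}^l{\rm Sym}^{\mu_j}V .$$
\end{lemma}

\begin{proof}
View $x^{(j)},y^{(j)}$ as the derivatives at $X=0$ of an element of $V^*\otimes K[X]/(X^{l+1})$. Then $\cD_{d,l}$ consists of the forms of degree $d$ on this space that are invariant under multiplication by $1+XK[X]$. Equivalently, they are killed by the Lie algebra spanned by the $X^m$, $m\geq1$. A form of degree $d$ is an $S_d$-invariant linear form on
$$(V^*)^{\otimes d}\otimes K[X_1,\ldots,X_d]/(X_1^{l+1},\ldots,X_d^{l+1}),$$
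and $X^m$ acts there as multiplication by $X_1^m+\cdots+X_d^m$. Hence
$$\cD_{d,l}\simeq{\rm Hom}_{S_d}\big(K[X_1,\ldots,X_d]/J,\ V^{\otimes d}\big),$$
where $J$ is generated by the $X_a^{l+1}$ and the homogeneous symmetric polynomials of positive degree.

We now use the theorem of De Concini--Procesi and Tanisaki \cite{DP,Tan}. Let $\mu$ be a partition of $d$, with conjugate $\mu'$. Let $J_\mu$ be the ideal generated by the elementary symmetric polynomials $e_m(X_a:a\notin S)$, for $S\subset\{1,\ldots,d\}$ and $m>\mu'_1+\cdots+\mu'_{|S|}-|S|$. The theorem says that the quotient by $J_\mu$ is the representation of $S_d$ induced from the trivial representation of the Young subgroup $S_\mu$.

For the partition with parts $\mu_j$ we have $\mu'_1+\cdots+\mu'_{|S|}=\min(d,(l+1)|S|)$. Since $e_m(X_a:a\notin S)=0$ for $m>d-|S|$, we may take the condition on $m$ to be $m>l|S|$. Modulo the symmetric polynomials of positive degree, $e_m(X_a:a\notin S)$ is, up to sign, the sum of all monomials of degree $m$ in the $X_a$ with $a\in S$. For $m>l|S|$, each such monomial is divisible by some $X_a^{l+1}$. For $S=\{a\}$ and $m=l+1$, the sum is $X_a^{l+1}$ itself. So $J=J_\mu$, and Frobenius reciprocity finishes the proof.
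\end{proof}

\begin{theorem}\label{rank}
If some $d_i$ is negative, then $I^r_{pq}(R,w)=0$. Otherwise $I^r_{pq}(R,w)$ is free, and its rank is the coefficient of $X^n$ in
$$(1-X)\prod_{i+j\leq r}\big(1+X+\cdots+X^{\mu_{ij}}\big),\qquad\mu_{ij}=\Big\lfloor\frac{d_i+j}{r-i+1}\Big\rfloor .$$
The rank is at most $\frac1{n+1}\binom{2n}n$, with equality if $d_i\leq r-i+1$ for all $i\leq r$.
\end{theorem}

\begin{proof}
The module embeds in the polynomials of bounded degree in $R[s]$, so it is free of finite rank. It is zero if some $d_i<0$, by Theorem \ref{main}. Otherwise, by Theorem \ref{main} and Lemma \ref{etesse}, its rank is the dimension of the $\SL_2$-invariants in $\bigotimes{\rm Sym}^{\mu_{ij}}V$. This is the multiplicity of the weight $0$ minus that of the weight $2$, which is the stated coefficient. If $d_i\leq r-i+1$ for all $i$, then $2n$ of the $\mu_{ij}$ equal $1$ and the others vanish, so the rank is $\binom{2n}n-\binom{2n}{n-1}$. Finally, the rank is non-decreasing in $r$.
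\end{proof}

For example, in weight $-3-\phi$ the rank is $1$ for $r=1$ and $2$ for all $r\geq2$. In the latter case a $K$-basis consists of $f^1_qf^1_p$ and
$$\<\omega,\nabla^2\omega\>\<\omega,\Phi\omega\>-2\<\omega,\nabla\omega\>\<\nabla\omega,\Phi\omega\>.$$

\begin{corollary}\label{ode}
\begin{enumerate}
\item We have $I^r_q(R,-2n)=I^r_{pq}(R,-2n)$ for all $r$ and $n$. In particular, $I^r_q(R,-2)=R\cdot f^1_q$ for all $r\geq1$, so {\rm (A)} holds.
\item The $K$-algebra $\bigoplus_wI^r_p(R,w)\otimes K$ is generated by the forms $[i,j]=\<\Phi^i\omega,\Phi^j\omega\>$, $0\leq i<j\leq r$. Its ideal of relations is generated by
$$[i,j][l,m]-[i,l][j,m]+[i,m][j,l],\qquad i<j<l<m.$$
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For $w=-2n$, an element $F\in\cJ^r(w)$ involves only the variables with $i=0$. So $F^\natural$ is built from $\nabla$ alone, and it lies in $M^r_q[1/p]$, where $M^r_q=R[a_4^{(0,j)},a_6^{(0,j)},\Delta^{-1}:j\leq r]$. We have $M^r_q[1/p]\cap M^r=M^r_q$. Remark \ref{flat} and the proof of Proposition \ref{constr} apply equally to the uncompleted jet rings in $\dd$ alone. Hence every element of $I^r_{pq}(R,-2n)$ lies in $I^r_q(R,-2n)$. For $n=1$ the rank is $1$ by Theorem \ref{rank}, and $f^1_q$ is not divisible by $p$, by (\ref{dict}).

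(2) Let $F_G^\natural\in I^r_p(R,w)$. Its expansion $G(t)$ is unchanged when we set $\bq^{(i,j)}=0$ for all $j\geq1$. This substitution fixes the $t_{i0}$ and kills the other $t_{ij}$. So $G(t)$ involves only the $t_{i0}$, and by Theorem \ref{main} we have $F_G\in K[x_0,y_0,\ldots,x_r,y_r]^{\SL_2}$. Conversely, the form attached to a multihomogeneous element of this ring is built from $\Phi$ alone. The claim now follows from the first and second fundamental theorems for $\SL_2$ \cite{Weyl}.
\end{proof}

\subsection{Other levels and base rings}
In \cite{pde2} the forms are defined over any $\D$-ring $A$ that is a Noetherian, $p$-adically complete domain of characteristic zero. This generality brings nothing new.

\begin{proposition}\label{level}
For every such $A$ and every $N$ prime to $p$,
$$I^r_{pq}(\Gamma_1(N),A,w)=I^r_{pq}(\bZ_p,w)\otimes_{\bZ_p}A,$$
and likewise for ordinary forms. In particular, these modules are free, with the ranks given by Theorems \ref{rank} and \ref{ord}.
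\end{proposition}

\begin{proof}
We first show that over $R$ every isogeny covariant form has level one. Replacing $N$ by a multiple, we may assume $N>4$. By Proposition \ref{upper}, Lemma \ref{lattice} and Theorem \ref{ord}, an ordinary isogeny covariant form on $\Gamma_1(N)$ has the same expansion as one of level one. The two are equal by the expansion principle. For a non-singular form, independence of the level structure is an identity in $\cO^r(X)$, where $X$ is the finite \'etale cover of $\bM$ that classifies pairs of level structures. The identity holds on the ordinary locus of $X$, which is dense modulo $p$, so it holds in $\cO^r(X)$. By \cite[Lemma 2.3 and \S 2.2]{pde2}, the form then comes from $I^r_{pq}(R,w)$.

Now let $I(A)$ denote any one of the modules in question. As a $\bZ_p$-module, $A$ is the completion of a free module, say with basis $(\epsilon_\nu)$. The universal schemes of Remark \ref{flat}, with or without level structure, are defined over $\bZ_p$. By (\ref{jets}), which holds over any such base, an element of one of their jet rings over $A$ is uniquely a sum $\sum f_\nu\epsilon_\nu$, with $f_\nu\ra0$ in the jet ring over $\bZ_p$. Conditions (\ref{wt}) and (\ref{cov}) are linear and defined over $\bZ_p$. So $\sum f_\nu\epsilon_\nu\in I(A)$ exactly when all $f_\nu\in I(\bZ_p)$. Taking $A=R$ shows that $I(\bZ_p)$ is finitely generated. It is also saturated in the jet ring, and hence $I(A)=I(\bZ_p)\otimes A$ for all $A$. Finally, independence of $N$ descends from $R$ to $\bZ_p$ by faithful flatness.
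\end{proof}

\section{Solutions}

By Theorem \ref{ord}, every linear equation is equivalent, after multiplication by an invertible form of covariance degree $0$, to an equation $f=0$ with
$$f=\sum c_{ij}f_{ij},\qquad c_{ij}\in K .$$
Let $K[[\phi]]$ be the skew power series ring in which $\phi\alpha=\phi(\alpha)\phi$. We set
$$a(\phi)=\sum_{i\geq0}c_{i+1,0}\,\phi^i,\qquad b_j(\phi)=\sum_{i\geq0}c_{ij}\,\phi^i\quad(j\geq1),$$
$$\psi_f(u)=\sum c_{ij}t_{ij}(u)=a(\phi)\Psi_p(u)+\sum_{j\geq1}b_j(\phi)\dd^{j-1}\Psi_q(u),$$
and we consider the group
$$\cK_f=\{u\in1+qR[[q]]:\psi_f(u)=0\}.$$

\subsection{Bad and good reduction}
Two kinds of solutions are considered in \cite{pde2}. Those with {\it bad reduction} are sought among the pairs $(\Tate(qu),v\omega_{can})$ with $u,v\in R[[q]]^\times$; see \cite[Lemma 3.5]{pde2}. Those with {\it good reduction} are sought among the pairs $(E,\omega)$ over $R[[q]]$ with ordinary reduction. We do not need to exclude the $j$-invariants $0$ and $1728$.

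\begin{proposition}\label{reduce}
Let $u=u_0u_1$, with $u_0\in R^\times$ and $u_1\in1+qR[[q]]$.
\begin{enumerate}
\item The pair $(\Tate(qu),v\omega_{can})$ solves $f=0$ if, and only if, $u_1\in\cK_f$ and $a(\phi)\Psi_p(u_0)=-\sum_ic_{i1}$.
\item An ordinary pair $(E,\omega)$ over $R[[q]]$ with Serre--Tate parameter $u$ solves $f=0$ if, and only if, $u_1\in\cK_f$ and $a(\phi)\Psi_p(u_0)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{eval} and (\ref{wt}), the two equations read $\psi_f(qu)=0$ and $\psi_f(u)=0$. The map $\psi_f$ is a homomorphism. We have $\psi_f(q)=\sum_ic_{i1}$, $\psi_f(u_0)=a(\phi)\Psi_p(u_0)\in K$, and $\psi_f(u_1)\in qK[[q]]$. It remains to separate the constant terms.
\end{proof}

\begin{remark}
The same group $\cK_f$ thus governs the cusp and all the ordinary points. In \cite[Lemma 3.9]{pde2}, the Serre--Tate expansions of $f^1_{p,-2}$ and $f^1_q$ at a curve $E_0/k$ are found to be $c_{E_0}\Psi_p(u)$ and $\gamma_{E_0}\Psi_q(u)$, and the relation of these constants to $c$ and $\gamma$ is left open. The quotient $f^1_{p,-2}/f^1_q$ does not depend on the $1$-form, so (\ref{dict}) and Lemma \ref{eval} give
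$$c_{E_0}/\gamma_{E_0}=c/\gamma\quad\text{for every ordinary }E_0 .$$
\end{remark}

We are left with $\cK_f$. Under a non-degeneracy hypothesis on $\psi_f$, this group is computed in \cite{pde}. We do not assume that hypothesis. For $g=\sum g_e\phi^e$, we write $g(p^j\phi)=\sum p^{je}g_e\phi^e$; this substitution is a ring endomorphism of $K[[\phi]]$. For each positive integer $m$ prime to $p$, define the right $K$-linear operator
$$\cL_mg=a(\phi)g(\phi)-\sum_{j\geq1}m^j\,b_j(\phi)\,(1-p^{j-1}\phi)^{-1}g(p^j\phi).$$

\begin{lemma}\label{dwork}
Every $u\in1+qR[[q]]$ can be written uniquely as
$$u=\exp\Big((1-\phi/p)^{-1}\sum_{p\nmid m}g^{[m]}(\phi)\,q^m\Big),\qquad g^{[m]}\in R[[\phi]],$$
and every family $(g^{[m]})$ occurs. We have $u\in\cK_f$ if, and only if, $\cL_mg^{[m]}=0$ for all $m$.
\end{lemma}

\begin{proof}
By the Dieudonn\'e--Dwork lemma, a series $u\in1+qK[[q]]$ has coefficients in $R$ exactly when $\phi(u)/u^p\in1+pqR[[q]]$. This says that $-\Psi_p(u)=(1-\phi/p)\log u$ lies in $qR[[q]]$. Since $\phi^eq^m=q^{mp^e}$, the first claim follows. The second follows from the identities $\dd^{j-1}\Psi_q(u)=\dd^j\log u$ and $\dd^j(h(\phi)q^m)=m^jh(p^j\phi)q^m$.
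\end{proof}

For $0\neq g\in R[[\phi]][1/p]$, let $\nu(g)$ be the least index $e$ at which the valuation of $g_e$ is minimal. After scaling $g$ by a power of $p$, this is the order of its reduction in $k[[\phi]]$. Therefore
\begin{equation}\label{nu}
\nu(gh)=\nu(g)+\nu(h),\qquad\text{and clearly}\qquad\nu(g(p^j\phi))\leq\nu(g).
\end{equation}

\subsection{Heat and wave equations}
In the next statement, $j=1$ gives the convection and heat equations, and $j=2$ gives the wave equations.

\begin{theorem}\label{heat}
Let $j\geq1$, let $\lambda_0,\ldots,\lambda_l\in K$, and let
$$f=f_{0j}+\lambda_0f_{10}+\cdots+\lambda_lf_{l+1,0}.$$
Then $\cK_f\neq\{1\}$ if, and only if, $\lambda_0=\kappa^j$ for a positive integer $\kappa$ and $\lambda_i\in\lambda_0R$ for all $i$. In that case, put
$$C(\phi)=(1-p^{j-1}\phi)\sum_i\frac{\lambda_i}{\lambda_0}\phi^i,\qquad\Pi(\phi)=C(\phi)^{-1}C(p^j\phi)^{-1}C(p^{2j}\phi)^{-1}\cdots .$$
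Then the map
$$\alpha\mapsto\exp\big((1-\phi/p)^{-1}\,\Pi(\phi)\,(\alpha q^\kappa)\big)$$
is an isomorphism from $R$ onto $\cK_f$.
\end{theorem}

\begin{proof}
The equation $\cL_mg=0$ reads
\begin{equation}\label{fe}
(1-p^{j-1}\phi)\,a(\phi)\,g(\phi)=m^jg(p^j\phi).
\end{equation}
Suppose that $g\in R[[\phi]]$ is a non-zero solution, with lowest term $g_e\phi^e$. Comparing coefficients of $\phi^e$ gives $\lambda_0=\kappa^j$ with $\kappa=mp^e$. So $\lambda_0$ determines $m$ and $e$, and a solution is determined by $g_e$. Applying (\ref{nu}) to (\ref{fe}) gives $\nu(a)+\nu(g)\leq\nu(g)$. Hence $\nu(a)=0$, which means that all $\lambda_i\in\lambda_0R$.

Conversely, assume these conditions and write $\kappa=mp^e$ with $p\nmid m$. Then $C\in1+\phi R[\phi]$, so the product $\Pi$ converges $p$-adically in $1+\phi R[[\phi]]$. It satisfies $C(\phi)\Pi(\phi)=\Pi(p^j\phi)$. Hence $g=\Pi(\phi)\,\alpha\,\phi^e$ solves (\ref{fe}) for each $\alpha\in R$, and it has $g_e=\alpha$. Now apply Lemma \ref{dwork}.
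\end{proof}

Together with Proposition \ref{reduce}, this recovers Theorems 3.4 and 3.13 of \cite{pde2}, which are the case $j=l=1$, $\lambda_0\in R^\times$, $\lambda_1/\lambda_0\in p\bZ_p$. It also settles the equations $f^1_q+\lambda f^2_{p,-2}=0$, which are singled out there as not covered. For these, $a(\phi)$ is a multiple of $p+\phi$, so $\cK_f=\{1\}$ for every $\lambda$.

\subsection{General linear equations}
For an arbitrary $f\neq0$, put
$$\chi(X)=c_{10}-\sum_{j\geq1}c_{0j}X^j .$$
If $\chi=0$, then $\psi_f=\phi\circ\psi_{f'}$ for a form $f'$ of lower order with the same solutions. So we may assume that $\chi\neq0$. Let $\ell_m$ be the number of integers $e\geq0$ with $\chi(mp^e)=0$. Let $\cV_m$ and $\cK_m$ be the kernels of $\cL_m$ on $K[[\phi]]$ and on $R[[\phi]]$, respectively.

\begin{theorem}\label{general}
We have $\cK_f\simeq\bigoplus_{p\nmid m}\cK_m$, and this is a free right $R$-module of finite rank. Moreover $\min(1,\ell_m)\leq\dim\cV_m\leq\ell_m$, and if $a\neq0$, then
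$$\dim\cV_m-\nu(a)\leq{\rm rank}\,\cK_m\leq\dim\cV_m .$$
In particular, suppose that $c_{10}\neq0$ and $c_{i0}\in c_{10}R$ for all $i$. Then, whatever the other coefficients are, $\cK_f\neq\{1\}$ if, and only if, $\chi$ has a positive integer root.
\end{theorem}

\begin{proof}
The coefficient of $\phi^e$ in $\cL_mg$ is $\chi(mp^e)g_e$ plus terms that involve only $g_0,\ldots,g_{e-1}$. So a solution is determined by the $\ell_m$ coefficients $g_e$ with $\chi(mp^e)=0$. If $\ell_m>0$, we get a non-zero element of $\cV_m$ by starting the recurrence at the largest such $e$. Only finitely many $\ell_m$ are non-zero. With Lemma \ref{dwork}, this proves the first sentence, the bounds on $\dim\cV_m$, and the upper bound on the rank.

For the lower bound, scale $f$ so that $a\in R[\phi]\setminus pR[\phi]$. Choose $e_0$ such that $\chi(mp^e)\neq0$ for all $e\geq e_0$, and such that $p^{e_0-1}b_j\in R[\phi]$ for all $j$. Then $\cL_m$ is injective on $\phi^{e_0}K[[\phi]]$. It maps $\cN=\phi^{e_0}R[[\phi]]$ into itself, and on $\cN/p\cN$ it is left multiplication by $a$, whose image has codimension $\nu(a)$. By successive approximation, $\cN/\cL_m\cN$ is generated over $R$ by $\nu(a)$ elements.

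Write $g\in\cV_m$ as $g_-+g_+$, where $g_-$ has degree less than $e_0$ and $g_+\in\phi^{e_0}K[[\phi]]$. Then $\cL_mg_+=-\cL_mg_-$ has bounded coefficients, so it lies in $\cN[1/p]$. On a subspace of $\cV_m$ of codimension at most $\nu(a)$, it lies in $\cL_m\cN[1/p]$. For $g$ in that subspace, injectivity gives $g_+\in\cN[1/p]$, and so $g\in\cK_m[1/p]$. This proves the lower bound. The last sentence of the Theorem is the case $\nu(a)=0$.
\end{proof}

\section{Comparison of the various modules}

The table collects the descriptions obtained in \S 2, together with the ranks in weight $-2$.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{||l|l|c||}\hline\hline
module & after tensoring with $K$ & rank for $w=-2$\\ \hline
$I^r_p(R,w)$ & $\big(\bigotimes_i\cD_{d_i,0}\big)^{\SL_2}$ & $0$\\ \hline
$I^r_q(R,-2n)$ & $(\cD_{2n,r})^{\SL_2}$ & $1$\\ \hline
$I^r_{pq}(R,w)$ & $\big(\bigotimes_i\cD_{d_i,r-i}\big)^{\SL_2}$ & $1$\\ \hline
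$I^r_{pq,ord}(R,w)$ & $K[t]_n$ & $r(r+3)/2$\\ \hline\hline
\end{tabular}
\end{center}
\medskip

By Theorem \ref{rank}, the non-singular linear forms are, up to scalars, the forms $\<\Phi^i\omega,\Phi^j\omega\>$ with $i<j$ and the Frobenius twists of $f^1_q$. In particular, no non-singular linear form is the sum of a non-zero form in $\dd$ alone and a non-zero form in $\d$ alone. Convection, heat and wave equations therefore all require singularities along the supersingular locus, and once these are allowed, all three kinds exist.

\begin{thebibliography}{99}

\bibitem{barcau} M. Barcau, {\it Isogeny covariant differential modular forms and the space of elliptic curves up to isogeny}, Compositio Math. 137 (2003), 237--273.

\bibitem{BO} P. Berthelot and A. Ogus, {\it Notes on Crystalline Cohomology}, Princeton University Press, 1978.

\bibitem{geom} A. Buium, {\it Geometry of differential polynomial functions, III: moduli spaces}, Amer. J. Math. 117 (1995), 1--73.

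\bibitem{difmod} A. Buium, {\it Differential modular forms}, J. Reine Angew. Math. 520 (2000), 95--167.

\bibitem{book} A. Buium, {\it Arithmetic Differential Equations}, Math. Surveys and Monographs 118, AMS, 2005.

\bibitem{BM} A. Buium and L. E. Miller, {\it Purely Arithmetic PDEs over a $p$-adic Field: $\delta$-Characters and $\delta$-Modular Forms}, Mem. Eur. Math. Soc. 6, EMS Press, 2023.

\bibitem{BSa} A. Buium and A. Saha, {\it The ring of differential Fourier expansions}, J. Number Theory 132 (2012); arXiv:1104.0124.

\bibitem{pde} A. Buium and S. R. Simanca, {\it Arithmetic partial differential equations}, Adv. Math. 225 (2010); arXiv:math/0605107.

\bibitem{pde2} A. Buium and S. R. Simanca, {\it Arithmetic partial differential equations, II: modular curves}, Adv. Math. 225 (2010); arXiv:0804.4856.

\bibitem{BV} A. Buium and A. Vasiu, {\it The $\delta$-invariant theory of Hecke correspondences on $\mathcal A_g$}, arXiv:2208.00286.

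\bibitem{CGJ} R. Coleman, F. Gouv\^ea and N. Jochnowitz, {\it $E_2$, $\Theta$, and overconvergence}, Internat. Math. Res. Notices (1995), 23--41.

\bibitem{DP} C. De Concini and C. Procesi, {\it Symmetric functions, conjugacy classes and the flag variety}, Invent. Math. 64 (1981), 203--219.

\bibitem{Del} P. Deligne, {\it Cristaux ordinaires et coordonn\'ees canoniques}, in Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981.

\bibitem{Et1} A. Etesse, {\it On the Schmidt--Kolchin conjecture on differentially homogeneous polynomials. Applications to (twisted) jet differentials on projective spaces}, arXiv:2302.02634.

\bibitem{Et2} A. Etesse, {\it On the algebraic structure of differentially homogeneous polynomials}, arXiv:2410.17946.

\bibitem{Katz} N. Katz, {\it $p$-adic properties of modular schemes and modular forms}, in Lecture Notes in Math. 350, Springer, 1973.

\bibitem{KatzD} N. Katz, {\it Travaux de Dwork}, S\'eminaire Bourbaki, exp. 409, Lecture Notes in Math. 317, Springer, 1973.

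\bibitem{KatzST} N. Katz, {\it Serre--Tate local moduli}, in Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981.

\bibitem{Rei} G. Reinhart, {\it The Schmidt--Kolchin conjecture}, J. Symbolic Comput. 28 (1999), 611--630.

\bibitem{Tan} T. Tanisaki, {\it Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups}, T\^ohoku Math. J. 34 (1982), 575--585.

\bibitem{Weyl} H. Weyl, {\it The Classical Groups}, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
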